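\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\OP}{\Omega_{\Phi}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Cohomology and pure discrete spectrum for Pisot family tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

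\begin{abstract}
Let $\Phi$ be an $n$-dimensional unimodular Pisot family substitution, $n\ge2$, with geometric realization $g:\OP\to\T^D$. We prove a homological Pisot theorem for generic inflations: if the eigenvalues of the toral automorphism satisfy no multiplicative relation other than the norm relation, and $g^*$ is onto $H^n(\OP;\Q)$, then the $\R^n$-action has pure discrete spectrum. For Galois group $S_D$ this says that $H^n(\OP)$ has rank at least $\binom Dn$, with equality only if the spectrum is pure discrete. We then show that there is no such theorem for similarities. In every dimension $n\ge3$ we construct polyhedral self-similar unimodular Pisot substitutions for which $g^*$ is onto the whole rational cohomology ring and the coincidence rank is arbitrarily large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\bf tile} is a marked compact subset of $\R^n$ that is the closure of its interior. A {\bf substitution} $\Phi$ expands each of finitely many prototiles by a linear map $\Lambda$, the {\bf inflation}, and cuts the result into translates of prototiles. The {\bf tiling space} $\Omega=\OP$ consists of the tilings all of whose patches occur, up to translation, in iterated images of prototiles. Substitutions are taken to be primitive, non-periodic and of finite local complexity. Translation is then minimal and uniquely ergodic on $\Omega$, and $\Phi$ is a homeomorphism of $\Omega$ (\cite{AP}, \cite{S1}). Cohomology of $\Omega$ means \v{C}ech cohomology.

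In this paper $\Phi$ is a {\bf unimodular Pisot family substitution} if $\Lambda$ is diagonalizable over $\C$ and its eigenvalues are the conjugates of modulus greater than one of an algebraic unit with no conjugate of modulus one, all with the same multiplicity. Let $D$ be the product of this multiplicity and the degree of the unit. The maximal equicontinuous factor of translation is then a torus, $g:\Omega\to\T^D$, and $g\circ\Phi=M\circ g$ for an automorphism $M$ whose eigenvalues are the conjugates of the unit. The unstable space of $M$ is identified with $\R^n$ so that $g(T-v)=g(T)-v$. There is an integer $cr$, the {\bf coincidence rank}, with the following properties (\cite{BK}; see \cite[Theorem 4]{B} and the paragraph preceding it).
\begin{itemize}
\item[(G1)] The map $g$ is finite-to-one and a.e.\ $cr$-to-one. The spectrum is pure discrete if and only if $cr=1$.
\item[(G2)] Every fiber of $g$ contains $cr$ tilings whose images under any one power of $\Phi$ pairwise share no tile. No fiber contains $cr+1$ tilings that pairwise share no tile.
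\end{itemize}

Barge and Gambaudo (\cite{BG}) showed that $g$ can be built from the first cohomology of $\Omega$, and called it {\bf geometric realization}. They proposed that the spectrum is pure discrete as soon as the first cohomology is no larger than that of the torus. Behind this lies a broader question: in higher dimensions, does cohomology decide whether a Pisot family tiling has pure discrete spectrum?

We first show that it does for generic inflations, provided one looks in degree $n$. Summing over the fibers of $g$ gives a transfer map on the top cohomology of the abelian cover of $\Omega$. After completion at the trivial character, the substitution action shows that the kernel of the transfer is negligible. After completion at a prime dividing $cr$, the coincidence structure shows that it cannot be. The comparison of eigenvalues in the first step is modeled on the theory of toric vector bundles (\cite{K}). Reduction modulo the coincidence rank appears, for $n=1$ and $cr=2$, in \cite{B}.

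We then show that rational cohomology does not decide the matter for similarities of $\R^n$, $n\ge3$. The tool is a realization theorem that turns a finite extension of a lattice into a substitution with prescribed homology. The examples are fibered over planar tilings, with a twist of finite order. They resemble the torus towers of Debarre, Jiang and Lahoz (\cite{DJL}), which are complex manifolds with the rational cohomology of a torus.

\section{Main results}

For the substitutions considered here, the conjecture of \cite{BG} reads as follows.

\begin{conjecture}\label{conj} If $\Phi$ is a unimodular Pisot family substitution and $H^1(\OP;\Z)$ has rank $D$, then the spectrum is pure discrete.
\end{conjecture}

An elementary example shows that higher cohomology has to be taken into account.

\begin{example}\label{ex} The Fibonacci tiling space has a connected regular cover $\Omega_1$ with group $A_5$, and this is a substitution tiling space (\cite{GLS}). The quotient $(\Omega_1\times\Omega_1)/A_5$ has first cohomology of rank $4=D$. The perfect group $A_5$ fixes every eigenfunction on $\Omega_1$. If $f_1,\ldots,f_k$ is an orthonormal basis of a nontrivial irreducible subrepresentation of $L^2(\Omega_1)$, then $\sum f_i\otimes\bar f_i$ descends to the quotient and is orthogonal to all eigenfunctions.
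\end{example}

Here the continuous spectrum is visible in $H^2$. We therefore ask what happens when the higher cohomology also comes from the torus.

Call $\Phi$ {\bf nonresonant} if the eigenvalues $\lambda_1,\ldots,\lambda_D$ of $M$ are simple and
$$\lambda_1^{k_1}\cdots\lambda_D^{k_D}=1,\quad k_i\in\Z,\qquad\text{implies}\qquad k_1=\cdots=k_D.$$
When $n=1$ this condition always holds (\cite{Mi}).

\begin{theorem}\label{positive} Let $\Phi$ be a nonresonant unimodular Pisot family substitution of dimension $n\ge2$. If $g^*:H^n(\T^D;\Q)\to H^n(\OP;\Q)$ is surjective, then the $\R^n$-action on $\OP$ has pure discrete spectrum.
\end{theorem}

\begin{corollary}\label{generic} Let $\Phi$ be a unimodular Pisot family substitution of dimension $n\ge2$, and suppose that the characteristic polynomial of $M$ is irreducible with Galois group $S_D$. Then $H^n(\OP;\Z)$ has rank at least $\binom Dn$. If equality holds, the spectrum is pure discrete.
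\end{corollary}

These are proved in Section \ref{nonresonant}. The tiles in them need not be polyhedra, and typically have fractal boundary. Equality holds, for example, for Rauzy's planar tiling. It is mutually locally derivable with a canonical projection tiling from $\Z^3$, and so has the cohomology of a punctured $3$-torus (\cite{FHK}).

\begin{theorem}\label{negative} Let $n\ge3$, let $p\ge5$ be prime, and let $\lambda$ be a Pisot unit of degree $d\ge14$. There is an $n$-dimensional substitution $\Phi$ on boxes, whose inflation is multiplication by a power of $\lambda$, such that
\begin{itemize}
\item $g^*:H^k(\T^{nd};\Q)\to H^k(\OP;\Q)$ is surjective for every $k$; and
\item $cr\ge p$.
\end{itemize}
\end{theorem}

Theorem \ref{negative} is proved in Section \ref{similar}, using the realization theorem of Section \ref{realization}.

\begin{remark} Once the boundary of each box is subdivided as its neighbors dictate, the tiles of Theorem \ref{negative} are polyhedra meeting face to face, as required in \cite{BG}. So for $n\ge3$, Conjecture \ref{conj} remains false even if its hypothesis is imposed on the entire rational cohomology ring.
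\end{remark}

\section{The abelian cover and coincidence classes}

In this section and the next, $\Phi$ is nonresonant, $n\ge2$, and $r:=cr$. Replacing $\Phi$ by $\Phi^2$, we assume $\det\Lambda>0$. We have $D\ge3$, so no ratio $\lambda_i/\lambda_j$ with $i\ne j$ is a root of unity. Thus every power of $M$ is irreducible over $\Q$. Write $\R^D=\R^n\times E^s$, with $E^s$ the stable space, and write the points of $\Gamma:=\Z^D$ as $(x,x^*)$. Both projections are injective on $\Gamma$, and we identify $(x,x^*)$ with $x$. Let $R:=\Z[\Gamma]$, with monomials $t^x$ and augmentation ideal $I$.

Let $\Sigma$ be the set of tilings $T$ such that $g(T)=s(T)+\Gamma$ for some (unique) $s(T)\in E^s$. It is invariant under $\Phi$ and $\Gamma$, and $s(T+x)=s(T)-x^*$. Call a tile or patch {\bf integral} if it lies in a tiling of $\Sigma$. Tilings that have a given tile around the origin are uniformly forward asymptotic under $\Phi$. Consequently, if $P$ is integral, the set $[P]$ of all tilings containing $P$ lies in $\Sigma$, and $s$ is bounded on $[P]$. Two integral translates of a patch differ by an element of $\Gamma$.

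Topologize $\Sigma$ by the sets $[P]$. The map $(u,T)\mapsto T-u$ identifies $\Omega$ with $(\R^n\times\Sigma)/\Gamma$. This is the cover of $\Omega$ induced by $g$ from $\R^D\to\T^D$. Let
$$\cM:=C_c(\Sigma,\Z).$$
The compactly supported cohomology of $\R^n\times\Sigma$ is $\cM$ in degree $n$ and zero otherwise. Hence
\begin{equation}\label{duality}
H^k(\Omega;\Z)\simeq H_{n-k}(\Gamma;\cM),
\end{equation}
and cup product with classes from $\T^D$ corresponds to cap product with $H^*(\Gamma)$. In particular $H^n(\Omega;\Z)=\cM/I\cM$.

Let $\sigma$ denote composition with $\Phi$. It is semilinear for the automorphism $t^x\mapsto t^{M^{-1}x}$ of $R$. Let $\cM_1\subset\cM$ be spanned by the functions $1_{[P]}$, with $P$ an integral patch of diameter at most a large constant (in a norm expanded by $\Lambda$). Then $\cM_1$ is finitely generated over $R$, $\sigma\cM_1\subset\cM_1$, and $\cM=\bigcup_k\sigma^{-k}\cM_1$.

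By a {\bf simple function} we mean a bounded, measurable, integer-valued function of bounded support, taken modulo null sets. Let $\cG$ be the module of simple functions on $E^s$. The {\bf transfer} $\tau:\cM\to\cG$ is
$$\tau(F)(y):=\sum_{s(T)=y}F(T).$$
It is $R$-linear and commutes with $\sigma$. Put $J:=\ker\tau$ and $J_1:=J\cap\cM_1$.

Both $\cM$ and $\cG$ are torsion free over $R$. Indeed, given nonzero $\sum c_xt^x$ and nonzero $F$, choose a linear functional on $E^s$ that separates the points $x^*$ with $c_x\ne0$. Near the extreme edge of the supports in that direction, just one of the translates of $F$ is nonzero.

Two integral tiles containing $u\in\R^n$ are {\bf equivalent at $u$} if their images under some $\Phi^k$ have the same tile at $\Lambda^ku$. We ignore the null set of $u$ for which some $\Lambda^ku$ is on the boundary of an integral tile. The next lemma is the higher-dimensional form of an observation in \cite{BKw}.

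\begin{lemma}\label{classes} For a.e.\ $u$ there are exactly $r$ equivalence classes at $u$. For a.e.\ $y\in E^s$, the tiles at $u$ of the tilings in $s^{-1}(y)$ represent each class once.
\end{lemma}
\begin{proof}
By (G1) and (G2), for a.e.\ $y$ the set $s^{-1}(y)$ has $r$ elements, whose tiles are nowhere equivalent. It remains to bound the number of classes.

Take $T_0,\ldots,T_r\in\Sigma$. An {\em overlap} is a choice of one tile from each of $\Phi^kT_0,\ldots,\Phi^kT_r$, for some $k\ge0$, having a common interior point. The points $s(\Phi^kT_i)$ are bounded and $\Gamma$ is a lattice, so there are finitely many overlaps up to translation. Suppose that some overlap never produces, under substitution, an overlap with two equal tiles. Center the tilings at an interior point of it, apply $\Phi^k$, and pass to a limit. We obtain $r+1$ tilings in one fiber that pairwise share no tile, contrary to (G2).

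Thus a definite fraction of every overlap acquires two equal tiles in a bounded number of steps. So at a.e.\ $u$ two of the $T_i$ have equivalent tiles. Since there are countably many integral tiles, the lemma follows.
\end{proof}

Let $Z$ be the set of pairs consisting of a point $u$ and a class at $u$. As a measure space it is $r$ copies of $\R^n$, and both $\Gamma$ and $\Phi$ act on it invertibly.

\begin{lemma}\label{ergodic} For every $q\ge1$, the action of $q\Gamma$ on $Z$ is ergodic.
\end{lemma}
\begin{proof}
The finite cover $\Omega_q:=(\R^n\times\Sigma)/q\Gamma$ of $\Omega$ is connected. Otherwise the stabilizer of a component would be a proper subgroup $\Gamma'$ of $\Gamma$, and $g$ would lift to the strictly larger equicontinuous factor $\R^D/\Gamma'$.

A connected finite regular cover of a minimal system is minimal, because the deck translates of a minimal set partition it. So the substitution is primitive on integral tiles modulo $q\Gamma$. Code a point of a tile by the nested sequence of subtiles containing it. This gives a primitive Markov chain, on which a $q\Gamma$-invariant function on $Z$ depends only on the tail. It is therefore a.e.\ constant.
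\end{proof}

Let $\cF$ be the module of simple functions on $Z$, let $\cF_0\subset\cF$ consist of those that depend only on $u$, and put $\bar\cF:=\cF/\cF_0$. Tensor products below are over $R$, with $\Gamma$ acting inversely on the second factor. Thus $\cM\otimes\cF$ is the group of coinvariants of $\cM\otimes_\Z\cF$.

The diagonal action on $\Sigma\times Z$ has a fundamental domain that is a finite union of rectangles, so $\cM\otimes_\Z\cF$ is an induced module. Its higher homology therefore vanishes, and summation over $\Gamma$ identifies $\cM\otimes\cF$ with a group of invariant functions on $\Sigma\times Z$. The same holds with $\cG$ in place of $\cM$, with $\cF_0$ in place of $\cF$, and modulo a prime.

An integral tile $t$ determines $A(t)\in\cF$, the indicator function of the pairs ($u$, class of $t$ at $u$) with $u\in t$. Summing over integral tiles modulo $\Gamma$, put
$$a:=\sum_t1_{[t]}\otimes A(t)\in\cM\otimes\cF.$$
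As a function of $(T,z)$, it is $1$ if the tile of $T$ at the point under $z$ has class $z$, and $0$ otherwise. So $\sigma a=a$. Let $\bar a$ be its image in $\cM\otimes\bar\cF$.

\begin{lemma}\label{element}
(i) Some nonzero $R$-multiple $P\bar a$, $0\ne P\in R$, lies in the image of $J\otimes\bar\cF$, or else $\bar a$ is $R$-torsion. In either case $P\bar a$ lies in that image for some $P\ne0$.

(ii) The module $\cM\otimes\bar\cF$ has no $\Z$-torsion and no nonzero element fixed by a subgroup $q\Gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{classes}, $(\tau\otimes1)a$ is the constant function $1$, so $(\tau\otimes1)\bar a=0$. Over the fraction field of $R$, the kernel of $\tau\otimes1$ is $J\otimes\bar\cF$. This gives (i).

Subtracting the mean over the $r$ classes embeds $\cM\otimes\bar\cF$ in the rational functions on $\Sigma\times Z$ of mean zero. If such a function $F$ is fixed by $q\Gamma$, then each $F(T,\cdot)$ is $q\Gamma$-invariant. By Lemma \ref{ergodic} it is constant, and hence zero.
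\end{proof}

\section{Nonresonant substitutions}\label{nonresonant}

We use two flat extensions of $R$: the completion $\hat R$ of $\C[\Gamma]$ at $I$, and the completion $R_p$ of $R$ at $(p,I)$. Both are regular local rings.

Let $N$ be a finitely generated module over either ring, with a semilinear endomorphism $\sigma$. Apply Fitting's lemma to the quotients of $N$ by powers of the maximal ideal. This splits $N$ into submodules
$$N=N^0\oplus N^+,$$
with $\sigma$ bijective on $N^0$ and topologically nilpotent on $N^+$. Equivariant maps respect the splitting, so $N\mapsto N^0$ is exact. A finitely generated torsion free $R$-module embeds in a free module, so it remains torsion free over both extensions.

\begin{prop}\label{nilpotent} If $g^*$ is onto $H^n(\Omega;\Q)$, then $\sigma$ is nilpotent on $(J_1/IJ_1)\otimes_\Z\C$.
\end{prop}
\begin{proof}
Put $V:=(\cM_1\otimes\hat R)^0$ and $W:=(\tau\cM_1\otimes\hat R)^0$. The sequence
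$$0\to(J_1\otimes\hat R)^0\to V\to W\to0$$
is exact, and its terms are torsion free. So it suffices to show that $\operatorname{rank}W\ge\operatorname{rank}V$. Integration over $E^s$ is a nonzero $\Gamma$-invariant functional on $\tau\cM_1$, and $\sigma$ multiplies it by a nonzero constant. Hence $W\ne0$.

{\em The rank of $V$.} We have $V/IV=H^n(\Omega;\C)$. Let $e_j$ be a basis of $\Gamma$, let $H:=\operatorname{Hom}(\Gamma,\C)$, and put $\theta:=\sum_j(t^{e_j}-1)e_j^*$. Under (\ref{duality}), the class $1\in H^0(\Omega)$ is represented by a Koszul $n$-cycle, whose coefficients represent the $n$-fold products of the classes $g^*e_j^*$. Enlarging $\cM_1$, we may assume that it contains these coefficients; nilpotence for the larger $J_1$ implies it for the smaller, by exactness. Projecting to $V$ gives an $\hat R$-linear map
\begin{equation}\label{koszul}
\textstyle\bigwedge^nH\otimes_\C\hat R\to V
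\end{equation}
that vanishes on $\theta\wedge\bigwedge^{n-1}H$ and reduces modulo $I$ to $\pm g^*$. It is onto by Nakayama's lemma. Thus
$$\operatorname{rank}V\le\binom{D-1}n.$$

{\em Restriction to an axis.} Let $\eta_1,\ldots,\eta_D\in H$ be eigenvectors for $\lambda_1,\ldots,\lambda_D$. Write $\hat R=\C[[\xi_1,\ldots,\xi_D]]$, with $t^x=\exp\sum\eta_i(x)\xi_i$. Then $\sigma\xi_i=\lambda_i^{-1}\xi_i$.

The module $\tau\cM_1$ becomes free after inverting some nonzero $P\in R$. Each $\eta_i$ is injective on $\Gamma$, so $P$ does not vanish identically on the $\xi_i$-axis. Being a direct summand, $W$ is therefore free at the generic point of every axis. It follows that
$$W_i:=(W\otimes\C[[\xi_i]])/\text{torsion}$$
is free of the same rank as $W$.

On this axis $\theta=\xi_i(\eta_i+O(\xi_i))$. Dividing the relations of (\ref{koszul}) by $\xi_i$, we see that $W_i/\xi_iW_i$ is an equivariant quotient of $\bigwedge^nH/(\eta_i\wedge\bigwedge^{n-1}H)$. The products $\lambda_S:=\prod_{k\in S}\lambda_k$ over $n$-element sets $S$ are distinct. So the eigenvalues of $\sigma$ on $W_i/\xi_iW_i$ are the $\lambda_S$ with $S$ in some family $\mathcal S_i$ of sets not containing $i$, and $\sharp\mathcal S_i=\operatorname{rank}W$.

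{\em Restriction to a plane.} For $i\ne j$, the double dual $W_{ij}$ of $W\otimes\C[[\xi_i,\xi_j]]$ is reflexive over a two-dimensional regular local ring, and hence free. The modules $W_i$ and $W_{ij}/\xi_jW_{ij}$ are $\sigma$-invariant lattices in the same vector space over $\C((\xi_i))$. They are joined by a chain of invariant lattices with one-dimensional successive quotients. Each step multiplies one eigenvalue on the fiber by $\lambda_i^{\pm1}$.

The same holds on the $\xi_j$-axis. So the lists $(\lambda_S)_{S\in\mathcal S_i}$ and $(\lambda_S)_{S\in\mathcal S_j}$ agree modulo the group generated by $\lambda_i$ and $\lambda_j$.

Suppose that $S\in\mathcal S_i$ is matched with $S'\in\mathcal S_j$. By nonresonance, $1_S-1_{S'}$ is constant off $\{i,j\}$. Since $n\ge2$, each of $S$ and $S'$ has an element outside $\{i,j\}$, so the constant is zero. Thus the transposition $(i\,j)$ carries $\mathcal S_i$ to $\mathcal S_j$. Going from $i$ to $j$ to $k$ and back to $i$ shows that $\mathcal S_i$ is invariant under $(j\,k)$ for all $j,k\ne i$. Being nonempty, it contains every $n$-element set that misses $i$. So $\operatorname{rank}W=\binom{D-1}n$.
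\end{proof}

\begin{proof}(of Theorem \ref{positive})
Suppose that a prime $p$ divides $r$. Let $N:=(J_1\otimes R_p)^0$. By Proposition \ref{nilpotent}, $N/IN$ is finite. So $N$ is a torsion module, and hence zero. The splittings of the modules $\sigma^{-k}\cM_1\otimes R_p$ are compatible, and their union is a splitting
$$\cM\otimes R_p=\cM^0\oplus\cM^+,\qquad\text{with }J\otimes R_p\subset\cM^+.$$

Let $b$ be the component of $\bar a$ in $\cM^0\otimes\bar\cF$. It is fixed by $\sigma$. By Lemma \ref{element}(i), its annihilator in $R$ is a nonzero invariant ideal. We use Bergman's theorem (\cite{Be}): if all powers of $M$ are irreducible over $\Q$, then every nonzero $M$-invariant ideal of $\Q[\Gamma]$ has finite codimension.

The zeros of the annihilator are thus finitely many $M$-periodic characters, and these have finite order. So for some $q$, a nonzero integer multiple of $b$ is killed by a power of the augmentation ideal of $q\Gamma$. By flatness, Lemma \ref{element}(ii) still holds after tensoring with $R_p$. Therefore $b=0$.

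Since $p$ divides $r$, summing over the $r$ classes gives a well-defined map $\bar\cF\to\cF_0/p$. It takes $\bar a$ to the constant function $1\in\cM\otimes\cF_0/p$. This element generates a copy of $R/(p,I)$, so it remains nonzero over $R_p$. As $b=0$, it is a nonzero $\Gamma$-invariant element of $\cM^+\otimes\cF_0/p$.

We show that there is no such element. The groups $H_k(\Gamma;(\cM_1\otimes R_p)^+/p)$ are finite, and $\sigma$ is nilpotent on them. Passing to the direct limit, the Koszul complex of $\cM^+/p$ is acyclic. The higher Tor groups of $\cM/p$ and $\cF_0/p$ over $R/p$ vanish, since their tensor product over $\F_p$ is induced. By flatness the same is true for the summand $\cM^+/p$. Hence the Koszul complex of $\cM^+\otimes\cF_0/p$ is acyclic too. Its top homology is the group of $\Gamma$-invariant elements, and we have a contradiction. So $r=1$.
\end{proof}

\begin{proof}(of Corollary \ref{generic})
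The multiplicative relations span an $S_D$-invariant subspace of $\Q^D$. If it contained a nonconstant vector, it would contain all differences of coordinate vectors, and all the $\lambda_i$ would have the same modulus. So $\Phi$ is nonresonant.

The $\lambda_S$ are then distinct and conjugate, so $M$ acts irreducibly on $H^n(\T^D;\Q)$. The map $g^*$ is nonzero in degree $n$, since a constant form that restricts to the volume form of $\R^n$ has nonzero average on $\Omega$. Thus $g^*$ is injective in degree $n$. If the ranks are equal, Theorem \ref{positive} applies.
\end{proof}

\section{Complexes of patches}

From now on $\lambda>1$ is a Pisot unit of degree $d\ge2$, and $\cO$ is the ring of integers of $\Q(\lambda)$. For $x\in\cO^n$, let $x^*$ be the vector formed by the other conjugates of its coordinates. The pairs $(x,x^*)$ form a lattice, and multiplication by $\lambda$ contracts $x^*$. Homology has integer coefficients unless we say otherwise.

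A {\bf group over $\cO^n$} is a group $\pi$ together with:
\begin{itemize}
\item an epimorphism $\gamma\mapsto\bar\gamma$ onto $\cO^n$ with finite kernel;
\item an automorphism $\alpha$ covering multiplication by $\lambda$; and
\item a central $\alpha$-invariant subgroup $L$ that maps isomorphically onto some $q\cO^n$.
\end{itemize}

A {\bf $\pi$-substitution} acts on a set of marked boxes with corners in $\cO^n$. The group $\pi$ permutes these freely with finitely many orbits, with $\gamma$ translating by $\bar\gamma$. The inflation is $\lambda^N$ for some $N$, and $\Phi(\gamma t)=\alpha^N(\gamma)\Phi(t)$. We require that the mark of a tile determine its neighbors, and that passing to $\pi$-orbits of marks give a substitution in the earlier sense. A tiling is {\bf legal} if each of its patches lies in some $\Phi^k(t)$. Then $\OP$ is the quotient by $\pi$ of the space of pairs $(u,T)$ with $u\in\R^n$ and $T$ legal.

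Following \cite{BDHS}, let $\tX_\Phi$ be the space of pairs consisting of $u$ and the restriction of a legal tiling to the cube $u+(-\eps,\eps)^n$. For small $\eps$ its equivariant homotopy type does not depend on $\eps$. The substitution acts on the finite polyhedron $X_\Phi:=\tX_\Phi/\pi$, and the inverse limit is $\OP$.

We will build one substitution over another. Fix $n=m+l$ with $l\ge1$, a group $\pi$ over $\cO^n$, and a group $\pi_b$ over $\cO^m$. Fix an epimorphism $\pi\to\pi_b$ that covers the coordinate projection, commutes with $\alpha$, and takes $L$ onto the corresponding subgroup $L_b$ of $\pi_b$. Then $L=L_b\times L_f$, with $L_f\simeq q\cO^l$ in the kernel. Let $\Phi_b$ be a $\pi_b$-substitution with inflation $\lambda$ that is primitive on tiles modulo $L_b$. We call it the {\bf base}. The case $m=0$, with $\pi_b$ trivial and a single base tile, is allowed. Put $\tX_b:=\tX_{\Phi_b}$ and
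$$Y:=\tX_b\times_\pi E\pi.$$
The pair $(\Phi_b,\alpha)$ induces a map $F:Y\to Y$. The homology groups of $Y$ are finitely generated. If $m=0$, then $Y=B\pi$.

Let $t_1,\ldots,t_k$ represent the orbits of base tiles. A {\bf color} is a pair $(\gamma,i)$ with $\gamma\in\pi$. It lies over the base tile $\gamma t_i$ and has {\bf position} $\bar\gamma$. A {\bf coloring} of a box in $\R^m\times\R^l$ is a function $c$ to the set of colors such that
\begin{itemize}
\item $c$ is constant on the cells of a locally finite grid of hyperplanes $u_j=h$, $h\in\cO$; and
\item for some legal base tiling, $c(u)$ lies over the base tile containing the projection of $u$.
\end{itemize}
Values on the grid are ignored. The group acts by $(\gamma c)(u)=\gamma\cdot c(u-\bar\gamma)$.

Let $\tX(\rho,\eps)$ be the space of pairs $(u,c)$, with $c$ a coloring of $u+(-\eps,\eps)^n$, satisfying in the sup norm
$$|x-u|\le\rho,\qquad|(x-x')^*|\le\rho,\qquad|(h-x_j)^*|\le\rho.$$
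Here $x,x'$ range over the positions of the colors of $c$, and $u_j=h$ over the hyperplanes across which $c$ jumps. The topology is the quotient topology obtained by sliding the cube over colorings. The quotient $X(\rho,\eps)$ by $\pi$ is a finite polyhedron. We triangulate it so that $u$ embeds each lifted simplex affinely in $\R^n$. In particular, $n$-simplices have an orientation and a volume.

As $\rho\to\infty$ and $\eps\to0$, these polyhedra form a direct system. Passing to the base gives maps from them to $Y$, compatible up to homotopy.

Two colorings of a box over the same base tiling, which agree near its boundary, give two maps of the box into some $X(\rho,\eps)$. Their difference is an $n$-cycle, which we call a {\bf move}.

\begin{lemma}\label{moves} The map $\varinjlim H_k(X(\rho,\eps))\to H_k(Y)$ is an isomorphism for $k<n$. For $k=n$ it is onto, and its kernel is generated by moves. The corresponding statements hold for $\varinjlim H_k(\tX(\rho,\eps))\to H_k(\tX_b)$.
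\end{lemma}
\begin{proof}
It suffices to prove the last assertion; the others follow from the Cartan--Leray spectral sequence for relative homology.

Fix a large box, a finite set of colors, and a finite grid that contains the faces of all base tiles under those colors. Add one further hyperplane in each gap of the grid within the box, and call these hyperplanes {\em idle}. For small $\eps$, let $Q$ be the space of all $(u,c)$ formed from these data, and let $Q_b\subset\tX_b\times\R^l$ be its image. The direct limit may be computed over such spaces $Q$, and the $Q_b$ exhaust $\tX_b\times\R^l$.

Collapsing the intervals that lie away from the grid turns $Q$ and $Q_b$ into cube complexes, without changing homotopy type. A $k$-cube is a grid face of codimension $k$, with colors (or base tiles) assigned to the $2^k$ adjacent cells. Each vertex $v$ of $Q_b$ has a nonempty set $C_v$ of colors over it, and the corners of a cube of $Q_b$ can be colored independently.

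Choose $c_v^0\in C_v$ and write $\Z[C_v]=\Z c_v^0\oplus I_v$, with $I_v$ the augmentation kernel. As for vertex inflations of simplicial complexes (\cite{BWW}), the chain complex splits:
$$C_*(Q)=\bigoplus_S\Big(\bigotimes_{v\in S}I_v\Big)\otimes C_*^S.$$
Here $S$ ranges over the sets of vertices lying in a cube of $Q_b$, and $C^S_*$ is the quotient of $C_*(Q_b)$ by the cubes that do not contain $S$. The term $S=\emptyset$ is $C_*(Q_b)$.

Let $S\ne\emptyset$, and let $\kappa$ be the smallest cube containing it. In each direction transverse to $\kappa$, its cells have exactly one idle side. A cube that does not yet extend in that direction extends uniquely across the idle side. Filter $C_*^S$ by the number of non-idle crossings. The graded pieces are indexed by the cubes $\kappa'\supset\kappa$ that have no idle crossing transverse to $\kappa$. The piece of $\kappa'$ is a tensor product of $n-\dim\kappa'$ acyclic complexes $\Z\to\Z$.

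So $C^S_*$ has homology only in degree $n$. A basis is given by sums of all the $n$-cubes around $\kappa$ in a single base tiling. Tensor such a sum with $\bigotimes_{v\in S}(c_v-c_v^0)$. The result is the alternating sum, over $S'\subset S$, of the colorings that equal $c_v$ on $S'$ and $c_v^0$ elsewhere. Extend all of these in the same way to a slightly larger box. This does not change the cycle, since patches that miss a cell of $S$ cancel in pairs. The cycle is then a sum of moves.
\end{proof}

\section{From groups to substitutions}\label{realization}

\begin{prop}\label{realize} Suppose that $\varinjlim(H_n(Y),F_*)$ is torsion free. Then for all large $N$ there is a $\pi$-substitution $\Phi$ with inflation $\lambda^N$ and the following properties.

(i) Its tiles carry colors, equivariantly, and each legal tiling defines a coloring of $\R^n$ on which the conjugates $x^*$ of the positions are bounded.

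(ii) The map $\varinjlim(H_k(X_\Phi),\Phi_*)\to\varinjlim(H_k(Y),F_*)$ is an isomorphism for $k\le n$.

(iii) If $m=0$, then $\Phi$ is primitive on tiles modulo $L$.
\end{prop}

The plan is to fill each inflated tile with a fixed pattern, and then to cancel unwanted homology by moves on a set of small density.

\begin{proof}
{\em Step 1: a first map.} Take a generic regular model set $\{x\in q\cO:x^*\in W\}$, with $W$ a ball. It is repetitive and has uniform patch frequencies. Rounding each coordinate down to this set defines $\psi:\R^l\to L_f$. Choose, $L_b$-equivariantly, a color $\chi(t)$ over each base tile $t$. The {\em reference coloring} over a legal base tiling $T$ is
$$(b,y)\mapsto\psi(y)\,\chi(T(b)),$$
where $T(b)$ is the tile at $b$. Since $\Phi_b$ is primitive modulo $L_b$, every patch of a reference coloring occurs modulo $L$ in all reference colorings, with a uniform positive frequency.

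Given a coloring $c$ and an integer $N$, define $f_0(c)$ as follows. Inflate by $\lambda^N$ the set on which $c=(\gamma,i)$. Fill it with the image under $\alpha^N(\gamma)$ of the reference coloring over $\Phi_b^N(t_i)$. This rule is $\alpha^N$-equivariant and lies over $\Phi_b^N$.

The positions in $\Phi_b^N(t_i)$ are sums $\sum\lambda^jx_j$, with the $x_j$ in a fixed finite set. So their conjugates are bounded independently of $N$. Inflation contracts the conjugates of the relative positions in $c$. There is consequently a fixed $X_1=X(\rho_1,\eps_1)$ such that, for every $(\rho,\eps)$ and all sufficiently large $N$, the rule defines a map
$$f_0:X(\rho,\eps)\to X_1$$
covering $F^N$.

{\em Step 2: inserts.} An {\em insert} is a move $(P,P')$ in which $P$ is part of a reference coloring. Any coloring of a box can be pasted into a larger piece of reference coloring over the same base tiling. So every move is a difference of two inserts.

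Let $K_1$ be the kernel of $H_n(X_1)\to H_n(Y)$. By Lemma \ref{moves}, we can choose finitely many inserts $(P_j,P_j')$, and then $X=X(\rho,\eps)$ far out in the direct system, so that:
\begin{itemize}
\item modulo $\pi$, every patch of $X_1$ occurs in the interior of some $P_j'$;
\item the inserts define classes $\mu_j\in H_n(X)$ whose integer span contains the image of $K_1$;
\item $P_j$ and $P_j'$ agree within $4\eps$ of their boundary; and
\item $H_k(X)\to H_k(Y)$ is onto for $k\le n$.
\end{itemize}
Choose $X^+$ still further out, so that for $k<n$ the kernel of $H_k(X)\to H_k(Y)$ dies in $X^+$. If $m=0$, require also that the finitely many components of $\tX/L$ are joined in $\tX^+/L$. For large $N$, the map $f_0:X\to X_1\to X$ factors through $X^+$, and so kills these kernels.

{\em Step 3: the top degree.} Let $K$ be the kernel of $H_n(X)\to H_n(Y;\Q)$. It is a direct summand of the chain group $C_n(X)$. The map $u:\tX\to\R^n$ is equivariant and $\R^n$ is contractible, so the class of the volume cochain comes from $H^n(\cO^n;\R)$. Hence
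\begin{equation}\label{volume}
\sum_ez(e)\operatorname{vol}(e)=0\quad\text{for all }z\in K,
\end{equation}
where $z(e)$ is the coefficient of the $n$-simplex $e$. By rational approximation, there is a positive integer cochain $\nu$ that vanishes on $K$.

Let $e'$ be an $n$-simplex of $X_1$. The map $f_0$ is piecewise a homothety of ratio $\lambda^N$. By uniform frequencies, the proportion of $e$ that it sends into $e'$ tends, as $N\to\infty$, to a limit independent of $e$. With (\ref{volume}), this gives $f_{0*}z=o(\lambda^{nN})$ in $C_n(X_1)$ for each $z\in K$.

By hypothesis, $F_*^N$ kills the torsion of $H_n(Y)$ for large $N$. So $f_{0*}K\subset K_1$. In $H_n(X)$ we can therefore write
$$f_{0*}z=\sum_ja_j(z)\mu_j\qquad(z\in K),$$
with homomorphisms $a_j:K\to\Z$ of size $o(\lambda^{nN})$. Extend the $a_j$ to $C_n(X)$ by a fixed projection onto $K$. Then choose an integer $k_N=o(\lambda^{nN})$ such that all the numbers
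$$n_j(e):=k_N\nu(e)-a_j(e)$$
are positive.

In the interior of each $e$, fix a closed ball on which the central color is constant. The rule $f_0$ fills the inflated ball with a translate of a reference coloring. This contains mutually disjoint $\pi$-translates of the $P_j$, at least a constant times $\lambda^{nN}$ of each. For large $N$, replace $n_j(e)$ of the translates of $P_j$ by the corresponding translates of $P_j'$. Do this equivariantly on $\tX$.

We obtain a new rule $f$ over $\Phi_b^N$, and a map $f:X\to X$ that agrees with $f_0$ on the $(n-1)$-skeleton. For $z\in K$,
$$f_*z=f_{0*}z+\sum_{e,j}z(e)n_j(e)\mu_j=k_N\nu(z)\sum_j\mu_j=0.$$
Thus $f_*$ kills the kernel of the surjection $H_k(X)\to H_k(Y)$ for every $k\le n$. So (ii) holds for $(X,f)$.

{\em Step 4: the substitution.} The chosen balls are a fixed distance from the boundaries of the simplices. So for large $N$, a patch of radius $\eps$ determines its image out to radius at least $2\eps$, and further iterates out to radii tending to infinity. A point of $\varprojlim(X,f)$ therefore determines a pointed coloring of $\R^n$, modulo $\pi$.

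If a color at position $x$ produces one at position $x'$, then $|(x'-\lambda^Nx)^*|\le C$. The constant $C$ depends only on the reference colorings and the inserts, so we may assume $\rho\ge C+1$. Summing a geometric series shows that $x^*$ is bounded on each coloring from the inverse limit. An element $\gamma$ preserving such a coloring has $\bar\gamma^*=0$, and so $\bar\gamma=0$. There are thus no periods.

The set on which a coloring has a given color, at position $x$, is a finite union of cells of the grid
$$\{u_j=h:\ h\in\cO,\ |(h-x_j)^*|\le\rho\}.$$
Take these cells as tiles, each marked by the coloring of a large fixed neighborhood. They are finite in number modulo $\pi$. For large $N$, a marked tile determines the marked tiles that meet the interior of its inflation. Since $\rho\ge C+1$, the faces of the inflated tile belong to the grids of all the colors inside it. So the subdivision is exact. This defines $\Phi$.

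Every insert is used in every $n$-simplex $e$, so $f(e)=f(X)$. A large supertile covers some entire $n$-simplex, and so its $k$-th image contains all the patches determined by $f^k(X)$. It follows that $\Phi$ is primitive and that the colorings from the inverse limit are exactly its legal tilings. For large $k$, the map $f^k:X\to X_\Phi$ and the map $X_\Phi\to X$ that reads the marks compose, in the two orders, to $f^k$ and $\Phi^k$. So (i) and (ii) hold.

Finally let $m=0$. By the choice of $X^+$, the image $f(\tX/L)$ lies in one component, so $\varprojlim(\tX/L,f)$ is connected. It is a finite regular cover of $\OP$, and hence minimal. This gives (iii).
\end{proof}

\section{Self-similar substitutions}\label{similar}

Let $\lambda$, $d$ and $p$ be as in Theorem \ref{negative}. Replacing $\lambda$ by a power, assume that $\lambda\equiv1$ modulo $p^2\cO$. Write $\Gamma:=\cO^3=\cO^2\oplus\cO$. Choose a basis $x_1,\ldots,x_{2d}$ of the first summand and a basis $w,y_1,\ldots,y_{d-1}$ of the second. In exterior products, the same letters denote the dual basis of $(\Gamma/p)^*$.

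We want a planar base whose first homology contains an element of order $p$. Going around that loop will shift the rows of a three-dimensional tiling by $w$, a vector that is not available within a row. The work lies in meeting the torsion hypothesis of Proposition \ref{realize} at both stages.

\begin{lemma}\label{forms} There are $2$-forms $c_1,\ldots,c_{2d}$ in the $x_i$, over $\F_p$, with the following property. Put $\omega_k:=w\wedge x_k+c_k$. Then the solutions of $\sum\ell_k\wedge\omega_k=0$, in linear forms $\ell_k$ in $w$ and the $x_i$, are exactly the multiples of
$$(\ell_1,\ell_2,\ell_3,\ell_4,\ldots)=(w,x_4,x_5,0,\ldots).$$
\end{lemma}
\begin{proof}
Write $[ij]$ for $x_i\wedge x_j$, and regard it as an edge of a graph. Set
$$c_1=[42]+[53],\qquad c_2=[56]+[47],\qquad c_3=[46]+[58].$$
Identify $\{9,\ldots,2d\}$ with $\Z/2s$, where $s=d-4\ge10$. The edges $[i,i+j]$ with $j=1,2,3$ fall into $3s\ge2d-3$ antipodal pairs. For $c_4,\ldots,c_{2d}$ take the sums over distinct such pairs. Direct expansion shows that the stated tuple is a solution.

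Consider first a relation $\sum\ell_k\wedge c_k=0$ in the $x_i$ alone, and write $\ell_k(v)$ for the coefficient of $x_v$. Suppose that $v$ is neither equal nor adjacent to an end of some edge of $c_k$. The coefficient of the resulting triple gives $\ell_k(v)=0$. This shows that $\ell_k=0$ for $k\ge4$, and that $\ell_1,\ell_2,\ell_3$ are supported on $\{6\}$, $\{4,6\}$, $\{5,6\}$ respectively. The triples $246$, $467$ and $568$ show that the three coefficients at $6$ vanish. The triple $456$ gives $\ell_2(4)=\ell_3(5)$.

Now take any solution and set $w=0$. After subtracting a multiple of the stated solution, we may assume that each $\ell_k$ is a multiple of $w$. The $c_k$ are linearly independent, so all the $\ell_k$ vanish.
\end{proof}

Let $U$ be the $\F_p$-vector space with basis $z_1,\ldots,z_{2d}$, and put $\varpi:=y_1\wedge y_2+y_3\wedge y_4+y_5\wedge y_6$. On $\mathfrak g:=\Gamma/p\oplus U\oplus\F_p\zeta$, define
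$$[v,v']=\sum_k\omega_k(v,v')z_k+\varpi(v,v')\zeta,\qquad[v,z_k]=\ell_k(v)\zeta\qquad(v,v'\in\Gamma/p).$$
Here $(\ell_k)$ is the solution displayed in Lemma \ref{forms}, $[U,U]=0$, and $\zeta$ is central. The Jacobi identity is the equation $\sum\ell_k\wedge\omega_k=0$. So $\mathfrak g$ is a Lie algebra of class $3<p$, and the Campbell--Hausdorff formula makes it a group $G$ of exponent $p$. Let
$$\pi:=\{(\gamma,x)\in G\times\Gamma:\gamma\text{ and }x\text{ have the same image in }\Gamma/p\}.$$
With $\alpha(\gamma,x):=(\gamma,\lambda x)$ and $L:=\{1\}\times p^2\Gamma$, this is a group over $\cO^3$.

Let $\pi_f$ be the subgroup generated by $\zeta$, the elements $(y_j,y_j)$, and
$$h:=(-z_1,pw).$$
It is normal and contains $\{1\}\times(0\oplus p^2\cO)$. Since $\lambda\equiv1$ modulo $p^2$, it is $\alpha$-invariant. Its image in $\Gamma$ is
$$\Gamma_f:=\langle pw,y_1,\ldots,y_{d-1}\rangle.$$
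The quotient $\pi_b:=\pi/\pi_f$ is a group over $\cO^2$. It is a central extension of $A:=\cO^2\oplus(\Z/p)w$ by $U$. Its commutator map is $(\omega_k)$, and the image of $(w,w)$ has $p$-th power $z_1$.

\begin{lemma}\label{base} $H_1(\pi_b)=A$, and $H_2(\pi_b)$ is torsion free.
\end{lemma}
\begin{proof}
Use Ganea's exact sequence for a central extension:
$$H_1(\pi_b)\otimes U\xrightarrow{\ \delta\ }H_2(\pi_b)\to\textstyle\bigwedge^2A\to U\to H_1(\pi_b)\to A\to0.$$
The commutator map $\bigwedge^2A\to U$ is an isomorphism on the torsion subgroup, which is generated by the products of $w$ with the $x_k$. So $H_1(\pi_b)=A$, the kernel of the commutator map is torsion free, and it remains to show that $\delta=0$.

Choose a central extension of $\pi_b$ by $H_2(\pi_b)$ whose class evaluates to the identity on $H_2(\pi_b)$. Then $\delta(v\otimes z)$ is the commutator of lifts of $v$ and $z$. The image of $\delta$ is an $\F_p$-vector space. Given a linear functional on it, let $\ell_k(v)$ be its value on $\delta(v\otimes z_k)$. The Hall--Witt identity gives $\sum\ell_k\wedge\omega_k=0$. Also $\ell_1(w)=0$, because $z_1$ is a power of a lift of $w$. By Lemma \ref{forms} all the $\ell_k$ vanish.
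\end{proof}

Proposition \ref{realize}, with $m=0$ and $n=2$, now provides a $\pi_b$-substitution $\Phi_b$ that is primitive modulo $L_b$. Replace $\lambda$ and $\alpha$ by the corresponding powers, and take $\Phi_b$ as the base for $\pi$.

Let $B$ be the mapping telescope of $\Phi_b$ on $X_{\Phi_b}$. It maps to $B\pi_b$, with $H_k(B)=H_k(\pi_b)$ for $k\le2$, and $H_k(B)=0$ for $k>2$. The telescope $Y_\infty$ of $F$ on $Y$ is the pullback to $B$ of the fibration $B\pi\to B\pi_b$.

\begin{lemma}\label{total} The group $H_3(Y_\infty)$ is torsion free. The map $H_*(Y_\infty;\Q)\to H_*(\Gamma;\Q)$ is injective, and $H_1(Y_\infty)\to\Gamma$ is onto.
\end{lemma}
\begin{proof}
The fiber $B\pi_f$ has the rational homology of the torus $B\cO$. So $Y_\infty\to B\times B\cO$ is a rational homology equivalence, which gives the injectivity. Surjectivity on $H_1$ follows from $H_1(B)=A=\Gamma/\Gamma_f$.

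Write $\pi/\langle\zeta\rangle=\pi_0\times\Z^{d-1}$, where $\pi_0$ is the central extension of $\pi_b$ by $\langle h\rangle$. Let $Y_0\to B$ be the corresponding circle bundle. The Gysin sequence and Lemma \ref{base} give the following.
\begin{itemize}
\item $H_1(Y_0)=H_1(\pi_0)=\cO^2\oplus\Z w$ is torsion free.
\item $H_3(Y_0)=H_2(B)$ is torsion free.
\item The torsion of $H_2(Y_0)$ is cyclic of order $p$. It is generated by the torus $\kappa$ lying over a loop that represents $w$.
\end{itemize}
Put $\bar Y:=Y_0\times\T^{d-1}$. Then $Y_\infty\to\bar Y$ is a principal fibration with fiber $B(\Z/p)$. Its class is $\theta+\varpi$, for some $\theta\in H^2(Y_0;\F_p)$. We have $\theta(\kappa)\ne0$, because $[w,z_1]=\zeta$.

In the homology spectral sequence, $d^2:H_k(\bar Y)\to H_{k-2}(\bar Y;\F_p)$ is cap product with $\theta+\varpi$. There are three terms of total degree $3$.

{\em The term $E_{3,0}$.} The torsion of $H_3(\bar Y)$ is $\kappa\otimes H_1(\T^{d-1})$, and $d^2$ is injective on it. So $E^\infty_{3,0}$ is torsion free.

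{\em The term $E_{2,1}=H_2(\bar Y)\otimes\F_p$.} Since $\varpi$ has rank $6$ and $p$ is odd, multiplication by $\varpi$ is injective on forms of degree at most $2$. Dually, contraction with $\varpi$ maps onto $H_k(\T^{d-1};\F_p)$ for $k\le2$. Applying $d^2$ to $H_j(Y_0)\otimes H_{4-j}(\T^{d-1})$ for $j=0,1,2$ in turn, we get $E^3_{2,1}=0$.

{\em The term $E_{0,3}=\Z/p$.} Suppose that it survives. A nontrivial character of it extends to a homomorphism $H_3(Y_\infty)\to\Q/\Z$. The Bockstein of that homomorphism is a class in $H^4(Y_\infty;\Z)$ that is nonzero on the fiber. Now $H^4(B(\Z/p);\Z)$ is generated by $v^2$, where $v$ has degree two and transgresses to the integral Bockstein of $\theta+\varpi$. So $d_3(v^2)=2v\,\beta\theta$, with $\beta$ the mod $p$ Bockstein. This is nonzero, because $\theta$ is nonzero on an element of order $p$ and hence does not lift modulo $p^2$. So no class of $Y_\infty$ restricts to $v^2$, and $E^\infty_{0,3}=0$.

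Thus $H_3(Y_\infty)=E^\infty_{3,0}$, which is torsion free.
\end{proof}

\begin{proof}(of Theorem \ref{negative})
First let $n=3$. By Lemma \ref{total}, Proposition \ref{realize} gives a $\pi$-substitution $\Phi$ over $\Phi_b$. The eventual range of $\Phi_*$ on $H_k(X_\Phi;\Q)$ injects into $H_k(\Gamma;\Q)$. Dually, $H^*(\Gamma;\Q)\to H^*(\OP;\Q)$ is onto. Likewise $H^1(\OP;\Z)=\operatorname{Hom}(\Gamma,\Z)$. So the rational cohomology ring is generated by $H^1$, which has rank $3d$. An eigenfunction with nonzero eigenvalue is not null-homotopic, so $g^*$ is injective on $H^1(\T^{3d})$. Therefore $g^*$ is onto in every degree.

Next we show that for every eigenvalue $\xi\in\R^3$ and every $x\in\Gamma$,
\begin{equation}\label{homoclinic}
\langle\xi,\lambda^kx\rangle\to0\pmod1.
\end{equation}
The eigenfunction may be taken continuous (\cite{S2}). Let $\phi\in\operatorname{Hom}(\Gamma,\Z)$ be its cohomology class. Fix a legal tiling, and let $x(u)$ be the position of its color at $u$. Lifting the eigenfunction to the $\pi$-cover and using compactness of $\OP$, we get
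$$\langle\xi,u\rangle=\phi(x(u))+O(1).$$
Write $\phi(x)=\langle\xi',x\rangle+\phi'(x^*)$, with $\phi'$ linear. Both $x(u)-u$ and $x(u)^*$ are bounded, so $\xi'=\xi$. Since $(\lambda^kx)^*\to0$, (\ref{homoclinic}) follows.

Fix $T\in\OP$ and consider the tilings $T-j\lambda^kw$, for $0\le j<p$. If two of them share a tile, then two tiles of a lift of $T$ differ by an element $\gamma\in\pi$ with $\bar\gamma=j\lambda^kw$ for some $0<j<p$. This vector is vertical, so the two tiles lie over the same base tile. Hence $\gamma\in\pi_f$ and $j\lambda^kw\in\Gamma_f$. But $j\lambda^kw\equiv jw$ modulo $p$, a contradiction.

Let $k\to\infty$ along a subsequence on which all $p$ tilings converge. By (\ref{homoclinic}), the limits lie in one fiber of $g$. The displacements between tiles of the same type in these tilings are nonzero elements of $\Gamma$ with bounded conjugates, so they are bounded away from zero. The limits therefore pairwise share no tile, and $cr\ge p$ by (G2).

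For $n>3$, apply Proposition \ref{realize} with $m=0$ and $\pi=\cO$. This gives a one-dimensional substitution with first cohomology of rank $d$. Pass to powers so that the inflations agree, and multiply the example above by $n-3$ copies of it. By the K\"unneth formula, the rational cohomology ring is generated by $H^1$, which has rank $nd$. Multiplying the $p$ tilings above by a fixed tiling of $\R^{n-3}$ shows again that $cr\ge p$.
\end{proof}

\section{Connections with the one-dimensional conjectures}

For $n=1$, Conjecture \ref{conj} is the unimodular case of the Coincidence Rank Conjecture of \cite{BBJS}, and Barge (\cite{B}) excluded coincidence rank two. Proofs of the traditional Pisot Substitution Conjecture have recently been announced; see \cite[Remark 1.1]{BMNST}. Nothing above depends on them.

Theorems \ref{positive} and \ref{negative} single out two features that come for free on the line. The first cohomology is the top cohomology, and every Pisot unit is nonresonant. When both features are kept, the homological criterion holds in all higher dimensions. Example \ref{ex} and Theorem \ref{negative} show what can happen without them.

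Two cases are not decided here. The construction in Section \ref{similar} needs torsion in the first homology of the base, so it cannot be carried out in the plane. It also gives surjectivity of $g^*$ only with rational coefficients.

\begin{question} Let $\Phi$ be a self-similar unimodular Pisot substitution. Is the spectrum pure discrete if $n=2$ and $g^*$ is onto $H^*(\OP;\Q)$? Is it pure discrete, for arbitrary $n$, if $g^*$ is onto $H^*(\OP;\Z)$?
\end{question}

\begin{thebibliography}{BMNST}
\bibitem[AP]{AP} J.~Anderson and I.~Putnam, Topological invariants for substitution tilings and their associated $C^*$-algebras, Ergodic Theory Dynam. Systems 18 (1998).
\bibitem[B]{B} M.~Barge, Factors of Pisot tiling spaces and the coincidence rank conjecture, arXiv:1301.7094.
\bibitem[BBJS]{BBJS} M.~Barge, H.~Bruin, L.~Jones and L.~Sadun, Homological Pisot substitutions and exact regularity, arXiv:1001.2027.
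\bibitem[BDHS]{BDHS} M.~Barge, B.~Diamond, J.~Hunton and L.~Sadun, Cohomology of substitution tiling spaces, arXiv:0811.2507.
\bibitem[BG]{BG} M.~Barge and J.-M.~Gambaudo, Geometric realization for substitution tilings, arXiv:1111.6641.
\bibitem[BK]{BK} M.~Barge and J.~Kellendonk, Proximality and pure point spectrum for tiling dynamical systems, arXiv:1108.4065.
\bibitem[BKw]{BKw} M.~Barge and J.~Kwapisz, Geometric theory of unimodular Pisot substitutions, Amer. J. Math. 128 (2006).
\bibitem[Be]{Be} G.~Bergman, The logarithmic limit-set of an algebraic variety, Trans. Amer. Math. Soc. 157 (1971).
\bibitem[BMNST]{BMNST} V.~Berth\'e, C.~M\"ullner, Y.~Nagai, W.~Steiner and J.~Thuswaldner, Pure discrete spectrum of one-dimensional $S$-adic tilings, arXiv:2612.35331.
\bibitem[BWW]{BWW} A.~Bj\"orner, M.~Wachs and V.~Welker, Poset fiber theorems, Trans. Amer. Math. Soc. 357 (2005).
\bibitem[DJL]{DJL} O.~Debarre, Z.~Jiang and M.~Lahoz, with an appendix by W.~Sawin, Rational cohomology tori, arXiv:1509.01043.
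\bibitem[FHK]{FHK} A.~Forrest, J.~Hunton and J.~Kellendonk, Topological invariants for projection method patterns, Mem. Amer. Math. Soc. 159 (2002).
\bibitem[GLS]{GLS} F.~G\"ahler, J.~Liu and L.~Sadun, Covers of tiling spaces, arXiv:2606.14276.
\bibitem[K]{K} A.~Klyachko, Equivariant bundles on toral varieties, Math. USSR-Izv. 35 (1990).
\bibitem[Mi]{Mi} M.~Mignotte, Sur les conjugu\'es des nombres de Pisot, C. R. Acad. Sci. Paris 298 (1984).
\bibitem[S1]{S1} B.~Solomyak, Nonperiodicity implies unique composition for self-similar translationally finite tilings, Discrete Comput. Geom. 20 (1998).
\bibitem[S2]{S2} B.~Solomyak, Eigenfunctions for substitution tiling systems, Adv. Stud. Pure Math. 49 (2007).
\end{thebibliography}

\end{document}
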